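\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\title{Interpolating sequences without the Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the interpolating sequences for the multiplier algebra of an arbitrary reproducing kernel Hilbert space by separation and conditions of Carleson type. For $H^\infty$ of the ball, the polydisc, or any complex manifold, a sequence is interpolating exactly when it is separated and the reciprocals of each weighted kernel are summable along it. We also show that the other classical form of Carleson's theorem fails in the ball: uniformly nondegenerate zeros of a bounded holomorphic map need not form an interpolating sequence.
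\end{abstract}

\section{Introduction}

Let $\h$ be a reproducing kernel Hilbert space on a set $X$, whose kernel $k$ has no zeros on the diagonal. We write $\M$ for its multiplier algebra. A sequence $(\lambda_j)$ in $X$ is \emph{interpolating} for $\M$ if $\varphi\mapsto(\varphi(\lambda_j))$ maps $\M$ onto $\ell^\infty$.

Carleson's theorem \cite{Ca} for $H^\infty$ of the disc has two familiar forms. The first says that a sequence is interpolating if and only if it is separated and $\sum_j k(\lambda_j,\lambda_j)^{-1}\delta_{\lambda_j}$ is a Carleson measure for $H^2$. The second says that this happens if and only if some bounded analytic function $F$ vanishes on the sequence and satisfies $\inf_j(1-|\lambda_j|^2)|F'(\lambda_j)|>0$.

Aleman, Hartz, McCarthy and Richter \cite{AHMR} extended the first form to all complete Pick spaces. Their result does not reach $H^\infty$ of the ball or the polydisc, where the description of interpolating sequences is an old problem. There, separation and the Carleson condition for $H^2$ are necessary \cite{Va2} but not sufficient, while the convergence of Carleson's product of distances, uniformly in the base point, is sufficient but not necessary \cite{Be,BCL}. See \cite{Ma} for recent work in dual uniform algebras.

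Pick theorems for families of kernels \cite{CLW,DH} give a criterion in terms of uniform upper \emph{and lower} bounds for all the associated Gram matrices. On the bidisc, Agler and McCarthy \cite{AM1} showed that the lower bounds can be replaced by strong separation; see also \cite{RW}. Either hypothesis already supplies uniformly bounded functions that vanish at all points of the sequence but one. The problem is to produce such functions from a condition on pairs of points and an upper bound.

We do this for every multiplier algebra. Put
\[
d(x,y)=\sup\{|\varphi(x)|:\ \|\varphi\|_\M\le1,\ \varphi(y)=0\}.
\]
For $g=(g_i)\in\h\otimes\ell^2$, with multipliers acting on each coordinate, put
\[
c_g(\lambda)=\inf_{\varphi(\lambda)=1}\|M_\varphi g\|^2,\qquad
c_g^*(\lambda)=\inf_{\varphi(\lambda)=1}\|M_\varphi^* g\|^2 .
\]
We consider the following conditions on a sequence:
\begin{itemize}
\item[(S)] $\delta:=\inf_{j\ne l}d(\lambda_j,\lambda_l)>0$;
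\item[(C)] $\sum_j c_g(\lambda_j)<\infty$ for every $g\in\h\otimes\ell^2$;
\item[(C$^*$)] $\sum_j c_g^*(\lambda_j)<\infty$ for every $g\in\h\otimes\ell^2$.
\end{itemize}
Suppose $g\in\h$ and $g(\lambda)\ne0$. Then $c_g(\lambda)=|g(\lambda)|^2/k^{[g]}(\lambda,\lambda)$, where $k^{[g]}$ is the kernel of the invariant subspace generated by $g$. So (C) is the Carleson measure condition, imposed in invariant subspaces as well as in $\h$.

\begin{theorem}\label{thm:main}
For every $\h$, a sequence is interpolating for $\M$ if and only if it satisfies {\rm(S)}, {\rm(C)} and {\rm(C$^*$)}. In that case there is a bounded linear interpolation operator. If every bounded column of multipliers is also a bounded row, then {\rm(C$^*$)} may be omitted.
\end{theorem}

The last hypothesis holds for complete Pick spaces by a theorem of Hartz \cite{Ha}, and it is trivial for Hardy and Bergman spaces. For the latter spaces the theorem takes a concrete form.

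Let $\Omega$ be the ball or the polydisc, and let $m$ be normalized Lebesgue measure on the sphere or the torus. Alternatively, let $\Omega$ be any complex manifold and $m$ a smooth positive volume form of finite mass. A \emph{weight} is a function $v\in L^1(m)$ with $v\ge1$. Let $H^2(v)$ be the closure of $H^\infty(\Omega)$ in $L^2(v\,dm)$, and let $k^v$ be its kernel. Condition (S) now means separation in the Carath\'eodory distance.

\begin{theorem}\label{thm:Hinf}
For a sequence $(\lambda_j)$ in $\Omega$, the following are equivalent.
\begin{itemize}
\item[(a)] It is interpolating for $H^\infty(\Omega)$.
\item[(b)] It is separated, and for each weight $v$ the measure $\sum_j k^v(\lambda_j,\lambda_j)^{-1}\delta_{\lambda_j}$ is a Carleson measure for $H^2(v)$.
\item[(c)] It is separated, and for each weight $v$,
\[
\sum_j\frac1{k^v(\lambda_j,\lambda_j)}<\infty .
\]
\item[(d)] It is separated, and for some $0<p<\infty$ there are holomorphic functions $f_j$ with $f_j(\lambda_j)=1$ and $\sup_\Omega\sum_j|f_j|^p<\infty$.
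\end{itemize}
\end{theorem}

Condition (c) uses only the diagonal of the kernels and asks for no uniformity in $v$. In (d), no function is required to vanish anywhere. On the disc, write $v=|O|^2$ with $O$ outer. The sum in (c) is then $\sum_j(1-|\lambda_j|^2)|O(\lambda_j)|^2$, so we recover the first form of Carleson's theorem.

Since (c) involves all weights, it is not a packing condition, and one may hope for a weight-free criterion. The natural candidate in the ball $\B_n$ is the second form of Carleson's theorem:
\begin{itemize}
\item[(D)] there is a bounded holomorphic map $F:\B_n\to\C^n$ with $F(\lambda_j)=0$ for all $j$ and
\[
\inf_j\,(1-|\lambda_j|^2)^{(n+1)/2}\,|\det F'(\lambda_j)|>0 .
\]
\end{itemize}
Amar \cite{Am} used such maps as a substitute for interpolating Blaschke products. He showed that they exist for every interpolating sequence, and obtained from them interpolation in $H^p$ for finite $p$. As far as we know, the case $p=\infty$ has remained open. We settle it.

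\begin{theorem}\label{thm:counter}
For every $n\ge2$ there is a separated sequence in $\B_n$ that satisfies {\rm(D)} and is not interpolating for $H^\infty(\B_n)$.
\end{theorem}

The function $\log|F|$ is then plurisubharmonic and bounded above, and has uniformly controlled logarithmic poles on the sequence. So the version of Carleson's condition stated with the pluricomplex Green function is not sufficient either. The corona theorem was recently reported to fail in the ball \cite{PWY}; our construction does not use that work.

Section~\ref{sec:back} collects background. Theorems~\ref{thm:main} and~\ref{thm:Hinf} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:counter} in Section~\ref{sec:ball}. Section~\ref{sec:appl} contains applications and questions.

\section{Background}\label{sec:back}

\subsection{Rows and columns}

The algebra $\M$ is weak-$*$ closed in $B(\h)$, and point evaluations are weak-$*$ continuous on it. The functions $\varphi\mapsto\|M_\varphi g\|^2$ and $\varphi\mapsto\|M_\varphi^*g\|^2$ are convex and weak-$*$ lower semicontinuous. The function $d$ is symmetric, by von Neumann's inequality for M\"obius maps, and
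\begin{equation}\label{eq:lip}
|\varphi(x)-\varphi(y)|\le2\|\varphi\|_\M\,d(x,y).
\end{equation}

A sequence of multipliers $(\varphi_j)$ is a \emph{column} with bound $C$ if $\sum_j M_{\varphi_j}^*M_{\varphi_j}\le C$. It is a \emph{row} with bound $C$ if $\sum_j M_{\varphi_j}M_{\varphi_j}^*\le C$. In either case $\sum_j|\varphi_j|^2\le C$ on $X$. If $(\psi_j)$ is a row with bound $C_*$ and $(\varphi_j)$ is a column with bound $C$, then for arbitrary multipliers $\chi_j$,
\begin{equation}\label{eq:rdc}
\Big\|\sum_j\psi_j\chi_j\varphi_j\Big\|_\M\le\sqrt{CC_*}\,\sup_j\|\chi_j\|_\M .
\end{equation}
Indeed, the sum is the product of a row, a diagonal operator and a column. This is how the interpolation operator is written in \cite{AHMR}.

\subsection{Discs in the ball}

This subsection is needed only in Section~\ref{sec:ball}. Write $\B=\B_2$, with points $x=(z,w)$, and let $A(\B)$ be the ball algebra. Automorphisms of $\B$ extend holomorphically past the sphere and act doubly transitively on it \cite[Chapter 2]{Ru}.

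A \emph{disc} is a nonempty intersection of $\B$ with a complex affine line. Its boundary $\partial\Delta$ is a circle on the sphere. Every disc is the image of $D=\{w=0\}$ under an automorphism. Hence there is a holomorphic retraction $\pi_\Delta$ of $\ol\B$ onto $\ol\Delta$. For $\Delta=\{\la x,\xi\ra=a\}$, where $|\xi|=1$ and $0\le a<1$, put
\begin{equation}\label{eq:b}
b_\Delta(x)=\frac{a-\la x,\xi\ra}{1-a\la x,\xi\ra},\qquad\text{so that}\quad
1-b_\Delta(x)=(1-a)\frac{1+\la x,\xi\ra}{1-a\la x,\xi\ra}.
\end{equation}
Then $|b_\Delta|\le1$ on $\ol\B$, and $b_\Delta=0$ on $\Delta$.

\begin{lemma}\label{lem:ext}
Let $\cD$ be a finite family of discs.

{\rm(a)} If their closures are pairwise disjoint, there are $e_\Delta\in A(\B)$ with $e_\Delta=1$ on $\Delta$ and $e_\Delta=0$ on the other discs.

{\rm(b)} Suppose that $e_\Delta\in A(\B)$, that $\sum|e_\Delta|\le C$, and that
\[
|1-e_\Delta|+\sum_{\Delta'\ne\Delta}|e_{\Delta'}|\le\tfrac14\quad\text{on }\Delta\qquad(\Delta\in\cD).
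\]
Then the closures are pairwise disjoint. If $h_\Delta\in A(\B)^2$ and $|h_\Delta|\le\eta$ on $\Delta$, there is $h\in A(\B)^2$ with $h=h_\Delta$ on each $\Delta$ and $\|h\|_\infty\le2C\eta$.
\end{lemma}

\begin{proof}
(a) Take $e_\Delta=\ell/(\ell\circ\pi_\Delta)$, where $\ell$ is the product of the affine functions defining the other discs.

(b) Disjointness is immediate. The map $\sum e_\Delta\cdot(h_\Delta\circ\pi_\Delta)$ has norm at most $C\eta$, and solves the problem with error at most $\eta/4$. Iterate.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:Hinf}, and some remarks}\label{sec:proof}

The first step turns the Carleson conditions into multipliers.

\begin{lemma}\label{lem:dual}
Condition {\rm(C)} holds if and only if there is a bounded column $(\varphi_j)$ with $\varphi_j(\lambda_j)=1$ for all $j$. Condition {\rm(C$^*$)} holds if and only if there is a bounded row with this property.
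\end{lemma}

\begin{proof}
A column with bound $C$ clearly gives
\begin{equation}\label{eq:unif}
\sum_jc_g(\lambda_j)\le C\|g\|^2\qquad(g\in\h\otimes\ell^2).
\end{equation}

Conversely, assume (C). Then \eqref{eq:unif} holds for some $C$. For otherwise we could find $g^{(n)}$ with $\|g^{(n)}\|\le2^{-n}$ and $\sum_jc_{g^{(n)}}(\lambda_j)\ge n$. Their direct sum $g$ satisfies $c_g\ge c_{g^{(n)}}$ for all $n$, which contradicts (C).

Fix $n$. Let $\mathcal K$ be the set of bounded self-adjoint operators $T$ such that
\[
T\ge\sum_{j\le n}M_{\varphi_j}^*M_{\varphi_j}\quad\text{for some }\varphi_j\in\M\text{ with }\varphi_j(\lambda_j)=1 .
\]
This set is convex. Its intersection with each closed ball is weak-$*$ closed, because the corresponding $\varphi_j$ are bounded and have weak-$*$ cluster points. By the Krein--Smulian theorem, $\mathcal K$ is weak-$*$ closed.

Suppose $CI\notin\mathcal K$. Then some self-adjoint trace class operator $\rho$ satisfies
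\[
\inf_{T\in\mathcal K}\operatorname{tr}(\rho T)>C\operatorname{tr}\rho .
\]
Adding a positive operator to an element of $\mathcal K$ keeps it in $\mathcal K$, so $\rho\ge0$. Write $\rho=\sum_i\la\cdot,g_i\ra g_i$ and $g=(g_i)$. The inequality becomes $\sum_{j\le n}c_g(\lambda_j)>C\|g\|^2$, contrary to \eqref{eq:unif}.

Thus $CI\in\mathcal K$ for every $n$. A weak-$*$ cluster point of the resulting finite columns is the required column. For rows, replace $M_\varphi$ by $M_\varphi^*$ throughout.
\end{proof}

The second step provides a substitute for the Blaschke product. The estimate is modelled on the usual bound for a Fredholm determinant.

\begin{lemma}\label{lem:prod}
Let $(\psi_l)$ be a row with bound $C_*$, let $(\varphi_l)$ be a column with bound $C$, and let $\|\chi_l\|_\M\le1/\delta$. Put $A=\sqrt{CC_*}$. Then for every finite set $E$ of indices,
\[
\Big\|\prod_{l\in E}(1-\psi_l\chi_l\varphi_l)\Big\|_\M\le e^{A/\delta}.
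\]
\end{lemma}

\begin{proof}
Since multipliers commute, the product equals
\[
\sum_{s\ge0}\frac{(-1)^s}{s!}\sum_{\substack{l_1,\dots,l_s\in E\\ \text{distinct}}}
(\psi_{l_1}\cdots\psi_{l_s})(\chi_{l_1}\cdots\chi_{l_s})(\varphi_{l_1}\cdots\varphi_{l_s}).
\]
Summing over one index at a time, we see that the products $\psi_{l_1}\cdots\psi_{l_s}$ form a row with bound $C_*^s$. Likewise the products $\varphi_{l_1}\cdots\varphi_{l_s}$ form a column with bound $C^s$. By \eqref{eq:rdc}, the inner sum has norm at most $(A/\delta)^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (S), (C) and (C$^*$). Lemma~\ref{lem:dual} gives a column $(\varphi_j)$ and a row $(\psi_j)$ with $\varphi_j(\lambda_j)=\psi_j(\lambda_j)=1$. By (S), for $l\ne j$ there is a multiplier $\chi_{jl}$ of norm at most $1/\delta$ with $\chi_{jl}(\lambda_j)=0$ and $\chi_{jl}(\lambda_l)=1$. Let $\theta_j$ be a weak-$*$ cluster point, as $n\to\infty$, of
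\[
\prod_{l\le n,\ l\ne j}(1-\psi_l\chi_{jl}\varphi_l).
\]
By Lemma~\ref{lem:prod}, $\|\theta_j\|_\M\le e^{A/\delta}$. Every factor equals $1$ at $\lambda_j$, and the factor with index $l$ vanishes at $\lambda_l$. Hence $\theta_j(\lambda_j)=1$, and $\theta_j(\lambda_l)=0$ for $l\ne j$. By \eqref{eq:rdc},
\begin{equation}\label{eq:T}
T(a)=\sum_ja_j\,\psi_j\theta_j\varphi_j
\end{equation}
defines a linear map $T:\ell^\infty\to\M$ of norm at most $Ae^{A/\delta}$, and $T(a)(\lambda_j)=a_j$.

For the converse we use the standard averaging argument. If the sequence is interpolating, the open mapping theorem gives a constant $M$ such that all data of norm at most one have an interpolant of norm at most $M$. This implies (S). Fix $n$. For each $\epsilon\in\{\pm1\}^n$ choose such an interpolant $f_\epsilon$ with $f_\epsilon(\lambda_j)=\epsilon_j$ for $j\le n$. Let $\varphi_j=\mathbb E(\epsilon_jf_\epsilon)$, the average being over all signs. Then $\varphi_j(\lambda_j)=1$, and Bessel's inequality gives
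\[
\sum_{j\le n}\|M_{\varphi_j}g\|^2\le\mathbb E\|M_{f_\epsilon}g\|^2\le M^2\|g\|^2 .
\]
The same holds for the adjoints. This proves (C) and (C$^*$).

Finally, if bounded columns are bounded rows, then (C) implies (C$^*$) by Lemma~\ref{lem:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hinf}]
Let $\h$ be the Hardy or Bergman space of $(\Omega,m)$. Then $\M=H^\infty(\Omega)$. A sequence $(f_j)$ is a bounded column, or equivalently a bounded row, exactly when $\sum|f_j|^2$ is bounded. In (d) we may replace the $f_j$ by a fixed power, and so assume $p=2$. Thus (a) and (d) are equivalent, by Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}.

Assume (d), with $\sum|f_j|^2\le C$. For $f\in H^2(v)$,
\[
\sum_j\frac{|f(\lambda_j)|^2}{k^v(\lambda_j,\lambda_j)}\le\sum_j\|f_jf\|^2_{H^2(v)}\le C\|f\|^2_{H^2(v)},
\]
which gives (b). Taking $f=1$ shows that (b) implies (c).

Assume (c). Given $g\in\h\otimes\ell^2$, let $v=1+\sum_i|g_i|^2$. Then
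\[
c_g(\lambda)\le\inf\Big\{\int|\varphi|^2v\,dm:\ \varphi\in H^\infty,\ \varphi(\lambda)=1\Big\}=\frac1{k^v(\lambda,\lambda)} .
\]
So (C) holds, and Theorem~\ref{thm:main} gives (a).
\end{proof}

\begin{corollary}\label{cor:union}
In any multiplier algebra, a sequence satisfies {\rm(C)} and {\rm(C$^*$)} if and only if it is a finite union of interpolating sequences. A separated finite union of interpolating sequences is interpolating.
\end{corollary}

\begin{proof}
Conditions (C) and (C$^*$) pass to subsequences and to finite unions. So it is enough to split a sequence satisfying (C) into finitely many separated ones. Let $(\varphi_l)$ be the column of Lemma~\ref{lem:dual}, with bound $C$. If $d(\lambda_j,\lambda_l)<1/(4\sqrt C)$, then $|\varphi_l(\lambda_j)|\ge1/2$ by \eqref{eq:lip}. For a given $j$ this can happen for at most $4C$ indices $l$. A greedy colouring gives the splitting.
\end{proof}

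For uniform algebras, the second assertion is due to Varopoulos \cite{Va1}.

\begin{remark}
In a complete Pick space, separation and the ordinary Carleson condition yield a column as in Lemma~\ref{lem:dual}, by \cite[Theorem 9.46]{AM2}. Together with \cite{Ha}, this makes the main theorem of \cite{AHMR} a special case of Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}
In general (C$^*$) cannot be dropped. View $L^2(-\pi,\pi)$ as a space of functions on $\mathbb Z$ with kernel functions $k_j=|t|^{1/4}e^{ijt}$. They form a Bessel sequence whose biorthogonal system is bounded. Hence the indicator functions of the points form a bounded column, and (S) and (C) hold. But the $k_j$ are not a Riesz sequence, so $\mathbb Z$ is not interpolating for $\M$.
\end{remark}

\begin{remark}
The points may be replaced by weak-$*$ closed ideals $J_j$ of $\M$, if ``$\varphi(\lambda_j)=a$'' is read as ``$\varphi-a\in J_j$''. Condition (S) then asks for uniformly bounded $\chi_{jl}\in J_j$ with $1-\chi_{jl}\in J_l$. The same proof shows that the three conditions hold if and only if every bounded sequence of multipliers $a_j$ agrees modulo $J_j$ with a single multiplier. This covers interpolation with multiplicities and on subvarieties. For the disc, compare \cite{Da}.
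\end{remark}

\section{The derivative condition in the ball}\label{sec:ball}

Condition (D) is necessary for interpolation. Indeed, take $F=\sum f_j^2\sigma_j$, where $f_j=\psi_j\theta_j\varphi_j$ is as in \eqref{eq:T} and $\sigma_j$ is an automorphism sending $\lambda_j$ to $0$.

To see that it is not sufficient, we construct $N$ generations of zeros of a map $F$ with $\|F\|_\infty<1$. If $f_\lambda(\lambda)=1$ for each of these zeros, the maximum principle will force one function from every generation to be large on one common circle. This violates Theorem~\ref{thm:Hinf}(d) when $N$ is large. The maximum principle is applied along curves on which $F$ is constant, and this is why the norm of $F$ need not grow with $N$.

A \emph{web} is a connected finite union of discs whose boundary circles are pairwise disjoint. The first lemma joins given discs into a web at little cost.

\begin{lemma}\label{lem:web}
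Let $\Delta_1,\dots,\Delta_s$ be discs with pairwise disjoint closures. Let $K\subset\ol\B$ be a compact set that misses these closures and meets the sphere in finitely many boundaries of discs. Given $\eta>0$, there are a web $W$ containing all the $\Delta_j$, a disc $\Delta_0$ of $W$, and $u\in A(\B)$ such that
\begin{itemize}
\item $|u|\le|b_{\Delta_0}|^6$ on $\ol\B$, and $|1-u|<\eta$ on $K$;
\item $u$ vanishes on all discs of $W$ other than $\Delta_1,\dots,\Delta_s$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a small disc $\Delta_0$ whose closure misses $K$ and the $\ol\Delta_j$. By \eqref{eq:b}, we can make $b_{\Delta_0}^6$ as close to $1$ on $K$ as we wish.

Fix $j$, and take $\xi\in\partial\Delta_0$ and $\xi'\in\partial\Delta_j$. After an automorphism, $\xi=(1,0)$ and $\xi'=(-1,0)$. The arcs
\[
\omega_\theta(t)=(\cos t,e^{i\theta}\sin t),\qquad0\le t\le\pi,
\]
join these points inside $\{\operatorname{Im}z=0\}$. The boundary of a disc meets this set in at most two points, unless the disc is $\{z=c\}$ with $c$ real. In that case $\xi$ is the image of $\xi'$ under the holomorphic reflection in the disc. By excluding finitely many choices of $\xi$, we rule this out for the circles in $K$. Then some arc $\omega=\omega_\theta$ misses $K$.

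Let $h=\pi/M$, and consider the discs $\{\la x,\omega(ih)\ra=\cos h\}$ for $0\le i\le M$. Consecutive discs meet at the interior point
\[
\frac{\cos h}{\cos(h/2)}\,\omega\big((i+\tfrac12)h\big).
\]
For large $M$, the first disc meets $\Delta_0$ and the last meets $\Delta_j$. By \eqref{eq:b}, each of the $M+1$ corresponding functions $b$ is $1+O(M^{-2})$ on $K$. So their product tends to $1$ uniformly on $K$.

Do this for each $j$. A small generic perturbation of the new discs preserves the intersections and makes all boundary circles disjoint. Let $u$ be $b_{\Delta_0}^6$ times all the products.
\end{proof}

The second lemma places many almost disjoint copies of a web near a circle. Any selection of one marked point from each copy then controls a given interior point.

\begin{lemma}\label{lem:copies}
Let $W$ be a web, $\Delta_0$ one of its discs, and $Y\subset W$ a finite nonempty set. Let $\gamma\ge0$ be a continuous function on $\ol\B$ that vanishes on $W$ and is bounded by a multiple of $|b_{\Delta_0}|^6$. Let $\Delta_*$ be a disc, $x_*\in\Delta_*$, $U$ an open neighbourhood of $\partial\Delta_*$ in $\ol\B$, and $0<\eta<1$. Then there are finitely many automorphisms $\phi_i$ such that, with $\gamma_i=\gamma\circ\phi_i^{-1}$:
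\begin{itemize}
\item[(a)] $\sum_i\gamma_i\le\eta$ outside $U$, and $\sum_i\gamma_i-\max_i\gamma_i\le\eta$ on $\ol\B$;
\item[(b)] if $\|f\|_{H^\infty}\le1$, $t\geq 0$, and $\min_{y\in Y}|f(\phi_i(y))|\le t$ for every $i$, then $|f(x_*)|\le t+\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
After an automorphism, $\Delta_0=D$ and $\gamma\le C_0|w|^6$. We call the other discs of $W$ \emph{side discs}. Their closures miss $\partial D$, so $|z|$ is bounded away from $1$ on them.

\emph{Step 1: one ring.} Let $\sigma>0$ be small and $M$ large. Put $r=1-\sigma/M$ and $a_j=re^{2\pi ij/M}$, and define
\[
\rho_j(z,w)=\Big(e^{2\pi ij/M}\,\frac{z+r}{1+rz},\ \frac{\sqrt{1-r^2}\,w}{1+rz}\Big),\qquad1\le j\le M .
\]
These automorphisms preserve $D$. Since $|w|^2\le1-|z|^2$,
\[
\gamma\circ\rho_j^{-1}(z,w)\le C_0\Big(\frac{(1-r^2)(1-|z|^2)}{|1-\bar a_jz|^2}\Big)^3\le\frac{64C_0\sigma^3}{(M|1-\bar a_jz|)^3}.
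\]
Two facts follow. First, as $M\to\infty$, the sum of these $M$ terms tends to zero uniformly on compact subsets of $\ol\B\setminus\partial D$. Second, if we omit the term whose $a_j$ is closest to $z$ in argument, the remaining sum is at most $C_1\sigma^3$, with $C_1$ independent of $\sigma$ and $M$.

On the image of a side disc under $\rho_j$ we have $|z-e^{2\pi ij/M}|=O(\sigma/M)$. So for small $\sigma$ the closures of these images are disjoint for different $j$, and they approach $\partial D$ as $M\to\infty$. On such an image the $j$-th term is the omitted one, and it vanishes. Hence the whole sum is at most $C_1\sigma^3$ there. On $D$ every term vanishes.

Since $W$ is connected, a chain of Harnack inequalities gives $\kappa\in(0,1)$ with the following property. If $h\ge0$ on $W$ and $h$ is harmonic on each disc, then $h(0)\ge\kappa h(y)$ for all $y\in Y$. Also, each point of $D$ with $|z|=1-1/M$ is comparable to the nearest $(a_j,0)$, with Harnack constant at least $\sigma/110$. Put $\kappa'=\kappa\sigma/200$. By the minimum principle,
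\begin{equation}\label{eq:harnack}
h(z,0)\ge\kappa'\min_j\max_{y\in Y}h(\rho_j(y))\qquad(|z|\le1-1/M),
\end{equation}
whenever $h$ is harmonic on each disc of $\bigcup_j\rho_j(W)$ and nonnegative on this union. There is room in the constant. Since Harnack constants of large compact subdiscs approach those of the full disc, it suffices that $h\ge0$ on a suitably large compact subset of the union.

\emph{Step 2: repeating the rings.} Let $P=\lceil\log(1/\eta)/\kappa'\rceil$. As $P=O(1/\sigma)$, we can fix $\sigma$ so small that
\[
(P+2)(C_1+2)\sigma^3\le\eta .
\]
For $0\le p\le P$ we construct finite families $\cX_p$ of discs, with pairwise disjoint boundaries contained in $U$, and compact sets $K_p$ in their unions. Start with $\cX_0=\{\Delta_*\}$ and $K_0=\{x_*\}$.

Given $\cX_p$, treat its discs $\Delta$ one at a time. Choose an open neighbourhood $V\subset U$ of $\partial\Delta$ that misses the closures of all other discs chosen so far. Make it so small that the sum of the $\gamma_i$ chosen so far exceeds its maximum over $\partial\Delta$ by at most $\sigma^3$ on $V$. Take an automorphism $\alpha$ with $\alpha(D)=\Delta$, and add the ring $\alpha\rho_1,\dots,\alpha\rho_M$ to the list of the $\phi_i$. Here $M$ is so large that:
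\begin{itemize}
\item the closures of the new side discs lie in $V$;
\item $K_p\cap\Delta\subset\alpha(\{(z,0):|z|\le1-1/M\})$;
\item the new terms $\gamma_i$ sum to at most $2^{-\nu}\sigma^3$ outside $V$, where this is the $\nu$-th ring overall.
\end{itemize}
Let $\cX_{p+1}$ consist of $\cX_p$ and the new side discs. Let $K_{p+1}\supset K_p$ contain the images of $Y$ under the new automorphisms, and the compact sets needed in \eqref{eq:harnack} for the new rings.

\emph{Step 3: proof of} (a). All rings together contribute at most $\sigma^3$ outside their own neighbourhoods $V$. This gives the first claim.

When a side disc is created, the sum of the $\gamma_i$ on it exceeds the maximum on the parent disc by at most $(C_1+1)\sigma^3$. Afterwards it increases by at most $\sigma^3$, since a ring contributes nothing on its own disc. So at all times the sum is at most $(p+1)(C_1+2)\sigma^3$ on the discs of $\cX_p$.

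Given $x\in\ol\B$, consider the last ring whose neighbourhood $V$ contains $x$. (If there is none, the sum at $x$ is at most $\sigma^3$.) The earlier rings contribute at most $(P+1)(C_1+2)\sigma^3+\sigma^3$ at $x$. The later ones contribute at most $\sigma^3$. The ring itself contributes one term and at most $C_1\sigma^3$ more. This gives the second claim.

\emph{Step 4: proof of} (b). Let $S_p=\max_{K_p}|f|$. We may assume $S_0>t$. Given $x\in K_p$, multiply $f$ by a unimodular constant so that $f(x)\ge0$. Apply \eqref{eq:harnack} to $h=S_{p+1}-\operatorname{Re}f$, on the ring of a disc of $\cX_p$ that contains $x$. We get $S_{p+1}-|f(x)|\ge\kappa'(S_{p+1}-t)$. Therefore
\[
S_p-t\le(1-\kappa')(S_{p+1}-t),
\]
and $S_0-t\le(1-\kappa')^P\le\eta$.
\end{proof}

We now build the generations. Fix $N\ge1$ and put
\[
\eps_N=10^{-3}/N,\qquad q=(100N)^2,\qquad Q=\{|x|\le\tfrac12\},\qquad L(z,w)=(z/4,w/8).
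\]
For $1\le g\le N$, let $c_g=q^{-1/2}e^{2\pi ig/N}$ and $Z_g=\{\zeta:\zeta^q=c_g\}$. The sets $Z_g$ are pairwise disjoint and lie in $0.99<|\zeta|<1$. Write $D_\zeta$ for the disc $\{z=\zeta\}$, and define
\[
T_g(z,w)=\Big(\frac z4,\ \frac w8\Big(1-\frac{z^q}{c_g}\Big)\Big).
\]
Since $|w||z|^q\le q^{-1/2}$ on $\B$, we have $\|T_g\|_\infty<1/2$. Moreover $|T_g-L|<\eps_N/2$ on $Q$, and $T_g$ equals the constant $(\zeta/4,0)$ on $D_\zeta$ for $\zeta\in Z_g$.

In the next statement, $\cP$ marks the points of the sequence and $\cJ$ marks the candidates for the common circle.

\begin{proposition}\label{prop:gen}
For $0\le g\le N$ there are $F\in A(\B)^2$ and finite sets $\cP$ and $\cJ\ne\emptyset$ of automorphisms with the following properties.
\begin{itemize}
\item[(i)] $\|F\|_\infty<1$. The sets $\alpha(Q)$, $\alpha\in\cP$, are pairwise disjoint, and $|F\circ\alpha-L|<\eps_N$ on $Q$.
\item[(ii)] The discs $\beta(D_{\zeta/2})$, for $\beta\in\cJ$ and $\zeta\in Z_{g+1}\cup\dots\cup Z_N$, have pairwise disjoint closures, and $F=(\zeta/4,0)$ on $\beta(D_{\zeta/2})$.
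\item[(iii)] If $\|f_\alpha\|_{H^\infty}\le N$ and $|f_\alpha(\alpha(0))|\ge3/4$ for all $\alpha\in\cP$, then for some $\beta\in\cJ$,
\[
\sum_{\alpha\in\cP}\int_0^{2\pi}\big|f_\alpha\big(\beta(\tfrac34e^{i\theta},0)\big)\big|\,\frac{d\theta}{2\pi}\ge\frac g{10}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
For $g=0$, take $F=(z/2,0)$, $\cP=\emptyset$ and $\cJ=\{\mathrm{id}\}$. Now let $F,\cP,\cJ$ be given at stage $g-1$.

Let $\cD$ be the family of discs in (ii) with $\zeta\notin Z_g$. For $\Delta\in\cD$, Lemma~\ref{lem:ext}(a) gives $e_\Delta$ equal to $1$ on $\Delta$ and to $0$ on all other discs in (ii), including those with $\zeta\in Z_g$. Put
\[
C=1+\sup_\B\sum_{\Delta\in\cD}|e_\Delta|,\qquad K=\bigcup_{\Delta\in\cD}\ol\Delta\ \cup\bigcup_{\alpha\in\cP}\alpha(Q).
\]
Fix $R<1$ with $R>\max(\|F\|_\infty,1/2)$. The number $\eta>0$ below is small, and is chosen after $C$ and $R$.

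\emph{Making the level sets connected.} Fix $\zeta\in Z_g$ and let $m_\zeta=(\zeta/4,0)$. On the sets $\alpha(Q)$ we have $|F|\le1/8+\eps_N<|m_\zeta|$. So $K$ misses the closures of the discs $\beta(D_{\zeta/2})$, $\beta\in\cJ$. Apply Lemma~\ref{lem:web} to these discs, obtaining $W_\zeta$ and $u_\zeta$. Let $\Phi$ be the involutive automorphism of the ball of radius $R$ that exchanges $0$ and $m_\zeta$, and put
\[
G_\zeta=\Phi\big(u_\zeta\cdot\Phi(F)\big),\qquad
\gamma_\zeta=|G_\zeta-m_\zeta|+\sum_{\Delta\in\cD}|u_\zeta e_\Delta| .
\]
Then $\|G_\zeta\|_\infty\le R$. The function $\gamma_\zeta$ vanishes on $W_\zeta$ and is bounded by a multiple of $|u_\zeta|$. Taking $u_\zeta$ close enough to $1$ on $K$, we have
\[
|1-u_\zeta|\le\eta,\qquad|G_\zeta-F|\le\eta,\qquad\gamma_\zeta\ge\tfrac1{10}\qquad\text{on }K .
\]

\emph{Inserting copies.} Choose pairwise disjoint neighbourhoods $U_\zeta$ of the circles $\partial D_\zeta$, $\zeta\in Z_g$, that miss $Q$ and on which $|T_g-m_\zeta|\le\eta$. Apply Lemma~\ref{lem:copies} to $W_\zeta$ and $\gamma_\zeta$, with
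\[
Y=\{\beta(\zeta/2,0):\beta\in\cJ\},\quad\Delta_*=D_\zeta,\quad x_*=(\zeta,0),\quad U=U_\zeta,
\]
and with $\eta/q$ in place of $\eta$. Call the resulting automorphisms $\phi_{\zeta,i}$, and set
\[
\tilde F=T_g+\sum_{\zeta,i}(G_\zeta-m_\zeta)\circ\phi_{\zeta,i}^{-1}.
\]

Outside $\bigcup U_\zeta$, the functions $\gamma_\zeta\circ\phi_{\zeta,i}^{-1}$ sum to at most $\eta$. So $|\tilde F-T_g|\le\eta$ there. At a point of $U_\zeta$, they sum to at most $\eta$ after we remove one term $\gamma_\zeta\circ\phi_{\zeta,i}^{-1}$. At that point, $\tilde F$ is within $2\eta$ of $G_\zeta\circ\phi_{\zeta,i}^{-1}$. Hence $\|\tilde F\|_\infty\le R+2\eta$.

On $\phi_{\zeta,i}(K)$ the term with index $(\zeta,i)$ is at least $1/10$, so it must be the removed one. Consequently the sets $\phi_{\zeta,i}(K)$ are disjoint from each other and from $Q$, and
\[
|\tilde F\circ\phi_{\zeta,i}-F|\le3\eta\quad\text{on }K .
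\]
Define
\[
\tilde\cP=\{\mathrm{id}\}\cup\{\phi_{\zeta,i}\alpha:\alpha\in\cP\},\qquad\tilde\cJ=\{\phi_{\zeta,i}\beta:\beta\in\cJ\}.
\]

The discs in (ii) at stage $g$ are the $\phi_{\zeta,i}(\Delta)$ with $\Delta\in\cD$. The functions $(u_\zeta e_\Delta)\circ\phi_{\zeta,i}^{-1}$ satisfy the hypotheses of Lemma~\ref{lem:ext}(b) for these discs, with the constant $C$. So a correction of $\tilde F$ of norm at most $6C\eta$ makes (ii) hold exactly. The inequalities in (i) are strict, and $C$ and $R$ do not depend on $\eta$. Therefore (i) holds for the corrected map if $\eta$ is small.

\emph{Verifying} (iii). Let functions $f_\alpha$, $\alpha\in\tilde\cP$, be given, and write $f=f_{\mathrm{id}}$. We claim that for some $(\zeta,i)$,
\begin{equation}\label{eq:large}
|f(\phi_{\zeta,i}\beta(\zeta/2,0))|>\tfrac12\qquad\text{for \emph{all} }\beta\in\cJ .
\end{equation}
If not, Lemma~\ref{lem:copies}(b) applied to $f/N$ gives $|f(\zeta,0)|\le1/2+N\eta$ for every $\zeta\in Z_g$. By the Taylor expansion of $f(\cdot,0)$, the average of these $q$ values differs from $f(0)$ by at most
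\[
\frac{Nq^{-1/2}}{1-q^{-1/2}}\le\frac1{50}.
\]
For small $\eta$ this contradicts $|f(0)|\ge3/4$.

Let $\phi=\phi_{\zeta,i}$ satisfy \eqref{eq:large}. Apply (iii) at stage $g-1$ to the functions $f_{\phi\alpha}\circ\phi$, $\alpha\in\cP$. We obtain $\beta\in\cJ$ such that these functions contribute at least $(g-1)/10$ on the circle belonging to $\phi\beta$. The Poisson kernel of the circle $|z|=3/4$ at $\zeta/2$ is at most $5$. So by \eqref{eq:large}, $f$ contributes at least $1/10$ more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
First let $n=2$. For each $N$, take $F_N$ and $\cP_N$ from Proposition~\ref{prop:gen} with $g=N$, and let $E_N=\bigcup_{\alpha\in\cP_N}\alpha(Q)$.

We choose automorphisms $\tau_N$, with the sets $\tau_N(E_N)$ pairwise disjoint, and functions $\chi_N\in A(\B)$ with $\sum|\chi_N|$ bounded, such that
\begin{equation}\label{eq:cut}
|1-\chi_N|+\sum_{M\ne N}|\chi_M|\le\eps_N\quad\text{on }\tau_N(E_N).
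\end{equation}
This is done inductively, with all $\chi_N$ vanishing at a fixed boundary point $\xi$. Take a boundary point $\xi_N\neq\xi$ close to $\xi$, and a neighbourhood $V_N$ of $\xi_N$ that stays away from $\xi$ and from the earlier $V_M$. We can arrange that $\sum_{M<N}|\chi_M|<\eps_N/4$ on $V_N$. With $p(x)=(1+\la x,\xi_N\ra)/2$, let
\[
\chi_N=\frac{p^s-p(\xi)^s}{1-p(\xi)^s}.
\]
For large $s$ we have $|\chi_N|\le2$ on $\B$ and $|\chi_N|\le2^{-N-2}\eps_N$ outside $V_N$. Finally, let $\tau_N$ move $E_N$ into $V_N$, close enough to $\xi_N$. Then \eqref{eq:cut} holds.

The map $F=\sum_N\chi_N\cdot(F_N\circ\tau_N^{-1})$ is bounded and holomorphic. For $\alpha\in\cP_N$ we have $|F\circ\tau_N\alpha-L|\le2\eps_N$ on $Q$. By Cauchy's estimate and the contraction principle, $F\circ\tau_N\alpha$ has a zero $x_\alpha$ with $|x_\alpha|\le16\eps_N$, at which its Jacobian has modulus at least $1/40$. Let $\Lambda$ consist of all the points $\lambda_\alpha=\tau_N\alpha(x_\alpha)$. It is separated, because the sets $\tau_N\alpha(Q)$ are disjoint. It satisfies (D), because
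\[
(1-|\lambda_\alpha|^2)^{3/2}|\det F'(\lambda_\alpha)|=(1-|x_\alpha|^2)^{3/2}|\det(F\circ\tau_N\alpha)'(x_\alpha)| .
\]

Suppose $\Lambda$ were interpolating. By \eqref{eq:T}, there would be functions with $f_\lambda(\lambda)=1$ and $\sum|f_\lambda|\le A$ for some $A$. Take $N>10A$. For $\alpha\in\cP_N$, Schwarz's lemma gives
\[
|f_{\lambda_\alpha}(\tau_N\alpha(0))-1|\le32A\eps_N<\tfrac14 .
\]
Proposition~\ref{prop:gen}(iii), applied to the functions $f_{\lambda_\alpha}\circ\tau_N$, now gives $A\ge N/10$. This is a contradiction.

Now let $n>2$. Split $\Lambda$ into finitely many sequences whose pseudohyperbolic separation is close to $1$. By Corollary~\ref{cor:union}, one of them, say $\Lambda'$, is not interpolating. Put
\[
h(x)=\sum_{\lambda\in\Lambda'}\frac{(1-|\lambda|^2)^{7/2}}{(1-\la x,\lambda\ra)^4},\qquad x\in\B_2 .
\]
Let $y$ be the image of $\lambda$ under the involution exchanging $x$ and $0$. After multiplication by $(1-|x|^2)^{1/2}$, the term of $\lambda$ has modulus $(1-|y|^2)^{7/2}|1-\la y,x\ra|^{-3}$. By separation, the sum of these moduli over $|y|\ge\rho$ is dominated by a volume integral of $(1-|y|^2)^{1/2}|1-\la y,x\ra|^{-3}$. By \cite[Proposition 1.4.10]{Ru}, it is bounded uniformly in $x$ and tends to $0$ uniformly as $\rho\to1$.

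Thus $(1-|x|^2)^{1/2}|h(x)|$ is bounded on $\B_2$, and it is at least $1/2$ on $\Lambda'$ if the separation is close enough to $1$. The map $(x,x')\mapsto(F(x),h(x)x')$ is bounded on $\B_n$ and gives (D) for $\Lambda'\times\{0\}$. This sequence is not interpolating, as we see by restricting to $\B_2$.
\end{proof}

\section{Applications and Questions}\label{sec:appl}

Shapiro and Shields \cite{SS} proved that $H^\infty$ and $H^2$ of the disc have the same interpolating sequences. Here a sequence is interpolating for a Hilbert function space if its normalized kernels form a Riesz sequence. The statement is false in several variables, but it becomes true if weights are allowed. No uniformity in the weight is needed.

\begin{corollary}
A sequence in the ball or the polydisc is interpolating for $H^\infty$ if and only if it is interpolating for $H^2(v)$ for each weight $v$.
\end{corollary}

\begin{proof}
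Multiplier interpolation always implies Hilbert space interpolation \cite[Chapter 9]{AM2}. Conversely, interpolation for $v=1$ forces separation, by the formula for the Szeg\H o kernel. The upper Riesz bounds give the Carleson conditions in Theorem~\ref{thm:Hinf}(b).
\end{proof}

Following \cite{AM1}, call a kernel on the polydisc \emph{admissible} if the coordinate functions are contractive multipliers of its space. The next result removes the hypothesis of strong separation from the theorem of Agler and McCarthy.

\begin{corollary}
A sequence in the bidisc is interpolating for $H^\infty$ if and only if it is separated and its normalized Gram matrix is bounded for every admissible kernel.
\end{corollary}

\begin{proof}
Necessity is in \cite{AM1}. For sufficiency, each $k^v$ is admissible, and boundedness of its Gram matrix is the Carleson condition in Theorem~\ref{thm:Hinf}(b).
\end{proof}

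The proof of Theorem~\ref{thm:counter} depends on small discs near the sphere, which have no counterpart near the torus.

\begin{question}
In the polydisc, does the analogue of {\rm(D)}, with the factor $\prod_i(1-|\lambda_{j,i}|^2)$, imply interpolation?
\end{question}

Each generation in Proposition~\ref{prop:gen} uses vastly more scales than the one before. This suggests that (D) fails only by a very small margin.

\begin{question}
If a sequence in the ball satisfies {\rm(D)}, what is the slowest rate of growth with which all bounded data can be interpolated by holomorphic functions?
\end{question}

\begin{thebibliography}{99}

\bibitem{AM1} J. Agler and J. E. McCarthy, \emph{Interpolating sequences on the bidisk}, Internat. J. Math. 12 (2001), 1103--1114.

\bibitem{AM2} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Interpolating sequences in spaces with the complete Pick property}, Int. Math. Res. Not. (2019), 3832--3854.

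\bibitem{Am} E. Amar, \emph{Interpolating sequences in the ball of $\C^n$}, Ark. Mat. 38 (2000), 1--20.

\bibitem{Be} B. Berndtsson, \emph{Interpolating sequences for $H^\infty$ in the ball}, Indag. Math. 47 (1985), 1--10.

\bibitem{BCL} B. Berndtsson, S.-Y. A. Chang and K.-C. Lin, \emph{Interpolating sequences in the polydisc}, Trans. Amer. Math. Soc. 302 (1987), 161--169.

\bibitem{Ca} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. 80 (1958), 921--930.

\bibitem{CLW} B. Cole, K. Lewis and J. Wermer, \emph{Pick conditions on a uniform algebra and von Neumann inequalities}, J. Funct. Anal. 107 (1992), 235--254.

\bibitem{DH} K. R. Davidson and R. Hamilton, \emph{Nevanlinna--Pick interpolation and factorization of linear functionals}, Integral Equations Operator Theory 70 (2011), 125--149.

\bibitem{Da} A. Dayan, \emph{Weakly separated Bessel systems of model spaces}, arXiv:2102.03447.

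\bibitem{Ha} M. Hartz, \emph{Every complete Pick space satisfies the column-row property}, Acta Math. 231 (2023), 345--386.

\bibitem{Ma} M. P. Maletzki, \emph{Interpolating sequences for dual uniform algebras}, arXiv:2607.23796.

\bibitem{PWY} W. Pan, Z. Wang and J. Yu, \emph{Two-generator corona counterexamples on products of domains with $C^2$ boundary}, arXiv:2612.51175.

\bibitem{RW} M. Raghupathi and B. D. Wick, \emph{Some remarks about interpolating sequences in reproducing kernel Hilbert spaces}, Complex Anal. Oper. Theory 9 (2015).

\bibitem{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. 83 (1961), 513--532.

\bibitem{Va1} N. Th. Varopoulos, \emph{Sur la r\'eunion de deux ensembles d'interpolation d'une alg\`ebre uniforme}, C. R. Acad. Sci. Paris S\'er. A 272 (1971), 950--952.

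\bibitem{Va2} N. Th. Varopoulos, \emph{Sur un probl\`eme d'interpolation}, C. R. Acad. Sci. Paris S\'er. A 274 (1972), 1539--1542.

\end{thebibliography}

\end{document}
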